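\documentclass[11pt]{amsart}
\usepackage{fullpage,parskip,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\phi}{\varphi}

\begin{document}

\begin{abstract}
Bou-Rabee, Cooperman and Dario posed the problem of proving that a harmonic
function on the supercritical percolation cluster of $\Z^d$ is constant as soon
as it is bounded on a set of positive density. We show that this statement is
false, in every dimension $d\ge2$ and for every supercritical parameter. Almost
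surely, for each circular cone of half-angle $\alpha<\pi/4$, there is an
infinite-dimensional space of harmonic functions on the cluster that tend to
zero in the cone. Their order of growth can be taken arbitrarily close to
$\pi/(2(\pi-\alpha))$, and in the plane we prove that no smaller order is
possible. Both results come from a lemma that pushes a point charge on the
cluster to infinity under a prescribed bound on its potential.
\end{abstract}

\title{On harmonic functions bounded in a cone of the percolation cluster}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A bounded harmonic function on $\Z^d$ is constant, and it is natural to ask on
how large a set the bound has to be assumed. Buhovsky, Logunov, Malinnikova and
Sodin \cite{BLMS} proved that on $\Z^2$ a $(1-\eps)$ portion of every large
centered square suffices, where $\eps>0$ is an absolute constant. Their ideas
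entered the proofs of Anderson--Bernoulli localization on $\Z^2$ and $\Z^3$
\cite{DS,LZ}, and Bou-Rabee, Cooperman and Ganguly \cite{BCG} extended the
theorem to periodic planar graphs. On the lattice, positive density is not
enough. As recorded in \cite{BLMS}, Chelkak's function
$\sin(\pi x/2)(2+\sqrt3)^y$ is bounded on three quarters of $\Z^2$, and on
$\Z^3$ there is a nonzero harmonic function supported on a plane.

These examples rest on exact cancellations, which disorder should destroy.
Harmonic functions on the supercritical percolation cluster resemble those of
$\R^d$ at large scales \cite{Barlow,BDKY,AD}, but Bou-Rabee, Cooperman and Dario
\cite{BCD} found that they are more rigid at small scales. For instance, only
the constants are Lipschitz. They asked \cite[Problem 1.7]{BCD} for a proof of
the following Liouville property: \emph{a harmonic function on the cluster that
is bounded on a set of positive density is constant.} Here a set $E$ has
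positive density if $\liminf_{N\to\infty}|E\cap B_N|/|B_N|>0$, where $B_N$ is
the ball of radius $N$ about the origin. We settle this problem in the negative.

\begin{theorem*}
Let $d\ge2$. Almost surely, the infinite cluster of supercritical bond
percolation on $\Z^d$ carries a nonconstant harmonic function that is bounded on
a set of positive density.
\end{theorem*}

Theorem \ref{thm:exist} below is more precise. The set can be any circular cone
of half-angle less than $\pi/4$, and the function decays there at a stretched
exponential rate. In the plane we also find the least order of growth that such
a function can have, see Theorem \ref{thm:sharp}. The examples use no
cancellation at the lattice scale. They imitate the Mittag-Leffler function of
order $\rho\in(\frac12,1)$, which is bounded in a sector and oscillates on the
scale $|x|^{1-\rho}$. As this scale grows, the disorder averages out.

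The idea of discretizing such a function appears in the work of Krishnapur, Lundberg and
Ramachandran \cite{KLR} on Erd\H{o}s's minimal area problem for lemniscates.
Building on \cite{Wagner,NPS}, they obtain their examples by starting from an
entire function bounded off a strip, passing to the potential of a smooth
measure, and discretizing. They remove unwanted charges by a zero-pushing lemma,
which trades each charge for a cloud of other charges while keeping a one-sided
bound on the potential. Here two loosely analogous operations are carried out on the cluster
and alternated infinitely often, since the discretization error has to be
removed exactly.

Several other ingredients are borrowed. Moving a pole to infinity goes back to
Runge. The continuum estimate is a Carleman inequality of H\"ormander's type
\cite[Ch.~VIII]{Hormander}, and absorbing a perturbation in an exponentially
weighted norm is familiar from Sylvester and Uhlmann \cite{SU}. The main
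probabilistic input is the local limit theorem of Dario and Gu \cite{DG}. For
related work, see \cite{KZ,AKS} on unique continuation in periodic
homogenization, and \cite{BouRabee,Wang} for recent progress on the full
lattice. We know of no earlier result on the problem itself, apart from the case
of polynomial growth, which follows from Armstrong and Dario \cite{AD}.

\medskip\noindent{\bfseries Notation:}
We write $\jb{x}=(1+|x|^2)^{1/2}$, and $\delta_x$ is the indicator function of
the point $x$. The letters $c,C$ stand for positive constants that may change
from line to line. They may depend on the conductances and on the cone or weight
under discussion, but not on the parameters $R$ and $\tau$ introduced below.

\section{Results}

Fix $d\ge2$ and $\lambda\in(0,1]$. Give the edges of $\Z^d$ i.i.d.\ conductances
$a(x,y)$ with values in $\{0\}\cup[\lambda,1]$, and assume that $\PP(a>0)$
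exceeds the critical probability for bond percolation. Bernoulli percolation is
the case $\lambda=1$. Let $\CC$ be the almost surely unique infinite cluster of
edges of positive conductance, and let $\theta=\PP(0\in\CC)$. A function
$h:\CC\to\R$ is harmonic if
\[
\LL h(x):=\sum_{y\in\CC,\ |y-x|=1}a(x,y)\big(h(y)-h(x)\big)=0
\qquad\text{for all }x\in\CC .
\]
For a unit vector $e$ and $0<\alpha<\pi/4$, put
\[
\Gamma(e,\alpha)=\{x\in\R^d:\ x\cdot e\ge|x|\cos\alpha\},\qquad
\rho(\alpha)=\frac{\pi}{2(\pi-\alpha)}\in\Big(\frac12,\frac23\Big).
\]

\begin{theorem}\label{thm:exist}
Almost surely, the following holds for every unit vector $e$, every
$\alpha\in(0,\pi/4)$ and every $\rho\in(\rho(\alpha),\frac23)$. The harmonic
functions $h$ that satisfy, with positive constants depending on $h$,
\begin{equation}\label{eq:bounds}
|h(x)|\le C_he^{C_h|x|^\rho}\ \text{ on }\CC,\qquad
|h(x)|\le C_he^{-c_h|x|^\rho}\ \text{ on }\CC\cap\Gamma(e,\alpha),
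\end{equation}
form an infinite-dimensional space.
\end{theorem}

By the ergodic theorem, almost surely every set $\CC\cap\Gamma(e,\alpha)$ has
density equal to $\theta$ times the fraction of the unit sphere covered by the
cone. A nonzero function satisfying \eqref{eq:bounds} is not constant. Hence
Theorem \ref{thm:exist} implies the theorem in the introduction.

In the plane the exponent $\rho(\alpha)$ is sharp.

\begin{theorem}\label{thm:sharp}
Let $d=2$. Almost surely, the following holds for every $e$ and every
$\alpha\in(0,\pi/4)$. If $h$ is harmonic, bounded on $\CC\cap\Gamma(e,\alpha)$,
and $|h(x)|\le C\exp(|x|^{\rho'})$ on $\CC$ for some $\rho'<\rho(\alpha)$, then
$h$ is constant.
\end{theorem}

\begin{remark}
In the plane, Theorem \ref{thm:exist} gives examples that are bounded on any
fraction of the cluster below $\frac14$. The restriction $\alpha<\pi/4$ comes
from the rate in the local limit theorem, and we do not claim that it is
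optimal.
\end{remark}

\section{Overview of the proofs}\label{sec:overview}

\subsection{Pushing a charge to infinity}
Both theorems are deduced from the existence of solutions of
$\LL G=\delta_{x_0}$ that are very small in prescribed directions, at the price
of being very large in others. The permitted profiles are as follows.

\begin{definition}
A \emph{weight of order $\rho$} is a smooth function $\Phi:\R^d\to\R$ with
$|\nabla^j\Phi(x)|\le C_j\jb{x}^{\rho-j}$ for all $j\ge0$. It is
\emph{admissible} on an open set $U$ if, for some $c>0$, all $x\in U$ and all
orthonormal pairs $\xi,\zeta\in\R^d$,
\begin{equation}\label{eq:adm}
|\nabla\Phi(x)|\ge c\jb{x}^{\rho-1},\qquad
(\partial_\xi^2+\partial_\zeta^2)\Phi(x)\ge c\jb{x}^{\rho-2}.
\end{equation}
\end{definition}

The second condition says that $\Phi$ is strictly $2$-plurisubharmonic, in the
terminology of \cite{HL}. For $R,\tau\ge1$ we set
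\[
r(x)=R\jb{x/R},\qquad \phi(x)=\tau\,\Phi(x/R).
\]

\begin{lemma}[Charge-pushing lemma]\label{lem:push}
Almost surely the following holds. Let $0<\rho<\frac23$ and $0<\kappa<1$, and
let $\Phi$ be a weight of order $\rho$ that is admissible on $U$. There exist
$\tau_0\ge1$ and $C$ such that, whenever $\tau_0\le\tau\le R^\rho$ and
\[
x_0\in\Omega:=\{x\in\CC:\ B(x,\kappa r(x))\subset RU\},
\]
there is a function $G:\CC\to\R$ with $\LL G=\delta_{x_0}$ on $\Omega$ and
\begin{equation}\label{eq:G}
|G(x)|\le C\,r(x)^d\,r(x_0)^2\,e^{\phi(x)-\phi(x_0)},\qquad x\in\CC .
\end{equation}
\end{lemma}

The proof is given in Section \ref{sec:push}. To describe it, take
$\tau=R^\rho$, so that $e^\phi$ varies on the scale $\ell=r^{1-\rho}$. We spread
each charge into a cloud of width $\ell$ by running the random walk. We then
solve the Poisson equation for the cloud in $\R^d$, with a solution controlled
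by $e^\phi$. This costs a factor $r^{2-3\rho/2}$. Finally we discretize the
solution, which creates new charges of relative size about $\ell^{-3}$. They are
enormous where $\phi$ is large, so the ordinary Green function cannot be used to
remove them. Measured against $e^\phi$, however, they are smaller than the
original charges by the factor
\[
r^{2-3\rho/2}\,\ell^{-3}=r^{3\rho/2-1}.
\]
For $\rho<\frac23$ we can therefore push them again, and the process converges.

\subsection{From charges to harmonic functions}
For Theorem \ref{thm:exist} we push the same charge to infinity along several
routes, which leave in different directions and then turn to the same final
direction. The difference of two resulting potentials is harmonic and decays in
the cone. If all the potentials were equal, they would be tiny on a whole sphere
around the charge, although the flux through that sphere is $1$.

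For Theorem \ref{thm:sharp} we use a potential that decays outside the cone to
express $h(x_0)$ through the values of $h$ inside the cone. This shows that $h$
has polynomial growth.

Both arguments use Green's formula. If $w$ is harmonic and $S\subset\CC$, then
\begin{equation}\label{eq:green}
\sum_{x\in S}w(x)\LL G(x)=\sum_{x\in S,\ y\in\CC\setminus S}
a(x,y)\big(w(x)G(y)-w(y)G(x)\big),
\end{equation}
provided $|w(x)G(y)|$ is summable over the pairs with $|x-y|\le1$ that meet $S$.
They also use the following result.

\begin{theorem}[{Armstrong--Dario \cite[Theorem 1.2]{AD}}]\label{thm:AD}
Almost surely, the harmonic functions of polynomial growth on $\CC$ form an
infinite-dimensional space. For each such $h$ there is a harmonic polynomial $q$
on $\R^d$ such that, for all large $N$,
\begin{equation}\label{eq:AD}
\sum_{x\in\CC\cap B_N}|h(x)-q(x)|^2\le CN^{-c}\int_{B_N}q^2 .
\end{equation}
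\end{theorem}

\section{Proof of Theorem \ref{thm:exist}}

Write $\Gamma=\Gamma(e,\alpha)$, and let $H$ be the space of harmonic functions
satisfying \eqref{eq:bounds}. We construct a weight, twist it, and apply Lemma
\ref{lem:push}.

{\bf Step-1}: \emph{There is a weight $\Phi$ of order $\rho$, admissible on
$\R^d$, such that $\Phi(x)\le-c|x|^\rho$ for all large $x\in\Gamma$.}

For a unit vector $e'$, let $\psi\in[0,\pi]$ be the angle between $x$ and $-e'$,
and put
\[
F_{e'}(x)=|x|^\rho\cos(\rho\psi)=\operatorname{Re}(x_1+is)^\rho ,
\]
where $x_1=-x\cdot e'$ and $s=\dist(x,\R e')$. Off the axis $\R e'$, the
gradient of $F_{e'}$ has components
\begin{equation}\label{eq:grad}
\partial_{x_1}F_{e'}=\rho|x|^{\rho-1}\cos((1-\rho)\psi),\qquad
\partial_sF_{e'}=\rho|x|^{\rho-1}\sin((1-\rho)\psi).
\end{equation}
In the $(x_1,s)$-plane the Hessian has eigenvalues
$\pm\rho(1-\rho)|x|^{\rho-2}$. The other $d-2$ eigenvalues are equal to
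\[
\frac{\partial_sF_{e'}}{s}=\rho|x|^{\rho-2}\,\frac{\sin((1-\rho)\psi)}{\sin\psi}
\ge\rho(1-\rho)|x|^{\rho-2},
\]
by concavity of the sine on $[0,\pi]$. So any two eigenvalues have a nonnegative
sum, which means that
\begin{equation}\label{eq:psh}
(\partial_\xi^2+\partial_\zeta^2)F_{e'}\ge0
\quad\text{for all orthonormal pairs }\xi,\zeta.
\end{equation}
This holds on all of $\R^d$ in the sense of distributions. Indeed, $F_{e'}$ is
continuous, its gradient is $O(|x|^{\rho-1})$, and its pointwise Hessian is
locally integrable. Integrate by parts outside a thin tube around the axis. For
$d\ge3$ the boundary terms tend to zero. For $d=2$ they give the jump of the
normal derivative across the axis, which is nonnegative by \eqref{eq:grad}.

Since $\rho>\rho(\alpha)>\frac12$, there is $\beta>0$ with
\[
\rho(\pi-\alpha-\beta)>\frac\pi2,\qquad (1-\rho)\pi+\beta<\frac\pi2 .
\]
Let $F$ be the average of $F_{e'}$ against a smooth probability density on the
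sphere, supported within angle $\beta$ of $e$. Then $F$ is homogeneous of degree
$\rho$ and satisfies \eqref{eq:psh}. It is smooth away from the origin, because
rotating $x$ amounts to rotating the density. The first condition on $\beta$
gives $F\le-c|x|^\rho$ on $\Gamma$. By \eqref{eq:grad}, $\nabla F_{e'}$ makes an
angle at most $(1-\rho)\pi$ with $-e'$, so the second gives
$-e\cdot\nabla F\ge c|x|^{\rho-1}$.

Let $\omega$ be a smooth probability density supported in $B_1$, and set
$\Phi=F*\omega+c_1\jb{x}^\rho$. This is a weight of order $\rho$. A direct
computation gives
\[
(\partial_\xi^2+\partial_\zeta^2)\jb{x}^\rho\ge\rho^2\jb{x}^{\rho-2},
\]
so the second inequality in \eqref{eq:adm} holds. If $c_1>0$ is small, then
$-e\cdot\nabla\Phi\ge c\jb{x}^{\rho-1}$ everywhere, and $\Phi\le-c|x|^\rho$ for
large $x\in\Gamma$.

{\bf Step-2}: Choose $M\ge1$ such that $\Phi\le\Phi(0)-2$ on
$\Gamma\cap\{|x|\ge M\}$. Choose rotations $O_1,\dots,O_n\in SO(d)$ such that
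the cones $O_i^{-1}\Gamma$ cover $\R^d$. We claim that there are weights
$\Phi_i$ of order $\rho$, admissible on $\R^d$, with
\begin{equation}\label{eq:twist}
\Phi_i(x)=\Phi(O_ix)\ \text{ for }|x|\le2M,\qquad
\Phi_i(x)=\Phi(x)\ \text{ for large }|x|.
\end{equation}
Write $O_i=\exp X_i$ with $X_i$ antisymmetric. Take a smooth function $\chi$
equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For $0<\eps<1$ put
\[
Q(x)=\exp\Big(\chi\Big(\eps\log\frac{\jb{x}}{\jb{2M}}\Big)X_i\Big),\qquad
\Phi_i(x)=\Phi(Q(x)x).
\]
Then \eqref{eq:twist} holds, and in particular $\Phi_i$ is a weight. The matrix
$Q$ is orthogonal, and $|\nabla^jQ|\le C\eps\jb{x}^{-j}$ for $j=1,2$. By the
chain rule,
\[
\nabla\Phi_i=Q^{T}(\nabla\Phi)(Qx)+O(\eps\jb{x}^{\rho-1}),\qquad
\nabla^2\Phi_i=Q^{T}(\nabla^2\Phi)(Qx)\,Q+O(\eps\jb{x}^{\rho-2}).
\]
Hence $\Phi_i$ is admissible when $\eps$ is small.

{\bf Step-3}: Let $w_1,\dots,w_N$ be linearly independent harmonic functions of
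polynomial growth. Pick $x_1,\dots,x_N\in\CC$ such that the matrix $(w_j(x_k))$
is invertible. For $R$ large, apply Lemma \ref{lem:push} to $\Phi_i$ with
$U=\R^d$ and $\tau=R^\rho$. This gives functions $G_{i,k}$ with
$\LL G_{i,k}=\delta_{x_k}$ on all of $\CC$. For $b\in\R^N$ put
$G_i^b=\sum_kb_kG_{i,k}$. By \eqref{eq:G}, \eqref{eq:twist} and Step-1, each
difference $G_i^b-G_1^b$ belongs to $H$. We show that, for large $R$, the linear
map
\begin{equation}\label{eq:map}
\R^N\to H^{n},\qquad b\mapsto(G_i^b-G_1^b)_{1\le i\le n},
\end{equation}
is injective.

Suppose that all the $G_i^b$ are the same function $G$. For large $R$ we have
$\Phi_i(x_k/R)\ge\Phi(0)-1$ for all $i,k$. If $MR\le|x|\le2MR$, choose $i$ with
$O_ix\in\Gamma$. Then $\Phi_i(x/R)\le\Phi(0)-2$, and \eqref{eq:G} yields
\[
|G(x)|\le C|b|R^{d+2}e^{-R^\rho}.
\]
Formula \eqref{eq:green} with $S=\CC\cap B_{3MR/2}$ and $w=w_j$ now gives
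\[
\Big|\sum_kb_kw_j(x_k)\Big|\le C|b|R^{C}e^{-R^\rho},\qquad 1\le j\le N.
\]
For large $R$ this forces $b=0$.

Thus \eqref{eq:map} is injective and $\dim H\ge N/n$. The choice $N=1$, $w_1=1$
already shows that $H\ne\{0\}$. By Theorem \ref{thm:AD}, $N$ is arbitrary. Since
$n$ does not depend on $N$, the space $H$ is infinite-dimensional. \qed

\section{Proof of Theorem \ref{thm:sharp}}

We first record the case of polynomial growth, which holds in every dimension.

\begin{proposition}\label{prop:poly}
Almost surely, a harmonic function of polynomial growth that is bounded on a set
$E\subset\CC$ of positive density is constant.
\end{proposition}

\begin{proof}
Let $h$ be such a function and let $q$ be as in Theorem \ref{thm:AD}. Suppose
that $q$ has degree $k\ge1$. Its leading homogeneous part vanishes only on a
null set. So there is $c>0$ such that, for large $N$, we have $|q|\ge cN^k$ on
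at least half of $E\cap B_N$. The left side of \eqref{eq:AD} is then at least
$cN^{d+2k}$, while the right side is $o(N^{d+2k})$. Hence $q$ is a constant, and
the mean square of $h-q$ over $\CC\cap B_N$ tends to zero. By the same argument
the polynomial attached to $h-q$ is a constant, which must then be $0$.
Inequality \eqref{eq:AD} for $h-q$ gives $h=q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Write $\Gamma=\Gamma(e,\alpha)$. Choose
$\max(\rho',0)<\rho<\rho_1<\rho(\alpha)$, and then $\alpha'\in(0,\alpha)$ with
$\rho_1(\pi-\alpha')<\pi/2$. Let $U$ be the complement of $e+\Gamma(e,\alpha')$.
On $U$ define
\[
\Phi(x)=-|x-2e|^\rho\cos(\rho_1\psi),
\]
where $\psi$ is the angle between $x-2e$ and $-e$. This expression is smooth off
the ray $\{se:s\ge2\}$, and every $x\in U$ is at distance at least $c\jb{x}$
from that ray. Multiplying by a cutoff, we extend $\Phi$ to a weight of order
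$\rho$ on $\R^2$. On $U$ we have $\psi<\pi-\alpha'$, so $\cos(\rho_1\psi)\ge c$.
Therefore, on $U$,
\[
\Phi\le-c\jb{x}^\rho,\qquad |\nabla\Phi|\ge c\jb{x}^{\rho-1},\qquad
\Delta\Phi=(\rho_1^2-\rho^2)|x-2e|^{\rho-2}\cos(\rho_1\psi)\ge c\jb{x}^{\rho-2}.
\]
In particular $\Phi$ is admissible on $U$.

Every $y\notin RU$ is at distance at least $c\,r(y)$ from $\R^2\setminus\Gamma$.
We may thus fix $\kappa$ so that, for all large $R$, the set $\Omega$ of Lemma
\ref{lem:push} contains every point of $\CC$ within distance $2$ of
$\R^2\setminus\Gamma$.

Let $x_0\in\CC\setminus\Gamma$ be far from the origin. Apply the lemma with
$\tau=\tau_0$ and $R=|x_0|$. Since $|\phi(x_0)|\le C$, we obtain
\[
|G(x)|\le CR^4\jb{x/R}^2\exp\big(-c\jb{x/R}^\rho\big),\qquad x\in\Omega .
\]
Let $S=\{x\in\CC:\dist(x,\R^2\setminus\Gamma)\le1\}$. Formula \eqref{eq:green}
applies with $w=h$, because $\rho>\rho'$, and its left side is $h(x_0)$. Every
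edge leaving $S$ has both endpoints in $\Gamma\cap\Omega$, where $h$ is bounded.
Hence
\[
|h(x_0)|\le C\sum_{x\in\Omega}|G(x)|\le CR^6=C|x_0|^6 .
\]
So $h$ has polynomial growth, and it is constant by Proposition \ref{prop:poly}.
\end{proof}

\section{The heat kernel and the charge-pushing lemma}\label{sec:push}

It remains to prove Lemma \ref{lem:push}. The only property of the random
environment that this requires is Lemma \ref{lem:heat}. Consequently one event
of probability one serves for all weights.

\subsection{The heat kernel}
Let $p_t(x,z)$ be the matrix of $e^{t\LL}$ on $\CC$. We shall use the bound
\begin{equation}\label{eq:davies}
p_t(x,z)\le\exp\big(2tb^2-b|x-z|\big),\qquad 0\le b\le1,
\end{equation}
which follows by the method of Davies \cite{Davies}. Indeed, for $|\xi|\le1$ the
quadratic form of $e^{\xi\cdot x}\LL e^{-\xi\cdot x}$ is
\[
\sum_{\{x,y\}}a(x,y)\big(2\cosh(\xi\cdot(x-y))\,w(x)w(y)-w(x)^2-w(y)^2\big)
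\le2|\xi|^2\sum_xw(x)^2 .
\]
So the matrix $e^{\xi\cdot(x-z)}p_t(x,z)$ has norm at most $e^{2t|\xi|^2}$, and
the same bound holds for its entries.

\begin{theorem}[{Dario--Gu \cite[Theorem 1]{DG}}]\label{thm:DG}
There is a constant $\bar a>0$ for which the Gaussian
$\gamma_t(x)=(4\pi\bar at)^{-d/2}\exp(-|x|^2/(4\bar at))$ has the following
property. For each $\delta>0$ there are deterministic constants $c,C$ and random
times $\mathcal T(z)$, $z\in\Z^d$, with
$\PP(\mathcal T(z)\ge t)\le C\exp(-t^c/C)$, such that
\[
|p_t(x,z)-\theta^{-1}\gamma_t(x-z)|
\le Ct^{-\frac{d+1}2+\delta}\exp\Big(-\frac{|x-z|^2}{Ct}\Big)
\]
for all $x,z\in\CC$ and $t\ge\max(\mathcal T(z),|x-z|)$.
\end{theorem}

For $y\in\R^d$, let $\hat y$ be the point of $\CC$ nearest to $y$, with ties
broken lexicographically.

\begin{lemma}\label{lem:heat}
Almost surely, for all $\delta\in(0,\frac12)$ and $A>0$ there is $t_0$ such that
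\[
|\theta p_t(x,\hat y)-\gamma_t(x-y)|\le t^{-\frac{d+1}2+\delta}\,e^{-A|x-y|/\sqrt t}
\]
for all $x\in\CC$, $y\in\R^d$ and $t\ge\max(t_0,|y|^{1/2})$.
\end{lemma}

\begin{proof}
It suffices to treat rational $\delta$. We use Theorem \ref{thm:DG} with
$\delta/2$, and the standard estimate $\PP(\dist(z,\CC)>n)\le Ce^{-cn}$. For
$d\ge3$ this estimate follows from percolation in disjoint slabs, and for $d=2$
from exponential decay in the dual model, see \cite[Chs.~7 and 11]{Grimmett}. By
the Borel--Cantelli lemma, almost surely $\mathcal T(z)\le C\jb{z}^{1/4}$ and
$\dist(z,\CC)\le C\jb{z}^{\delta/4}$ for all $z\in\Z^d$. So if $t$ is large and
$|y|\le t^2$, then
\[
|\hat y-y|\le Ct^{\delta/2}\le\sqrt t,\qquad \mathcal T(\hat y)\le t .
\]
Suppose that $|x-\hat y|\le t$. By Theorem \ref{thm:DG} and the mean value
theorem, both $|\theta p_t(x,\hat y)-\gamma_t(x-\hat y)|$ and
$|\gamma_t(x-\hat y)-\gamma_t(x-y)|$ are at most
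$Ct^{-(d+1)/2+\delta/2}e^{-A|x-y|/\sqrt t}$. Suppose instead that
$|x-\hat y|>t$. Then $|x-y|>t/2$, and both $p_t(x,\hat y)$ and $\gamma_t(x-y)$
are at most $Ce^{-c|x-y|}$, by \eqref{eq:davies} with $b=\frac14$. In either
case the claim follows for large $t$.
\end{proof}

\subsection{Weighted estimates}
Fix $\rho,\kappa,\Phi,U$ as in Lemma \ref{lem:push}, and let
$1\le\tau\le R^\rho$. Put
\[
T=\tau\,(r/R)^\rho,\qquad \ell=r/T,\qquad \mu=\ell^2T^{1/2}=r^2T^{-3/2}.
\]
The functions $r$ and $\ell$ are $1$-Lipschitz, and
\begin{equation}\label{eq:scales}
\tau\le T\le r^\rho,\qquad \ell\ge r^{1-\rho},\qquad
|\nabla^j\phi|\le C_j\,Tr^{-j}.
\end{equation}
For a function $f$ on $\R^d$ or on $\CC$, let $\|f\|$ be the $L^2$ norm of
$e^{-\phi}f$, with respect to Lebesgue or counting measure.

Given $x,y\in\R^d$, write $\ell_*=\max(\ell(x),\ell(y))$ and $s=|x-y|/\ell_*$.
Then
\begin{equation}\label{eq:slow}
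\frac{r(x)}{r(y)}+\frac{r(y)}{r(x)}\le C(1+s)^{1/\rho},\qquad
|\phi(x)-\phi(y)|\le C_0s .
\end{equation}
To see this, assume $r(y)\ge r(x)$, so that $\ell_*=\ell(y)$. If
$|x-y|\le r(y)/2$, then $r$ is comparable to $r(y)$ on the segment $[x,y]$, and
we use $|\nabla\phi|\le C/\ell$. Otherwise $T(y)\le2s$, and we use
$r(y)/r(x)\le r(y)/R\le T(y)^{1/\rho}$ and $|\phi(x)|+|\phi(y)|\le CT(y)$.

Fix $A=C_0+1$. A \emph{monomial} is a product of a power of $\ell$ and a power
of $T$. We say that a kernel $K$ \emph{has size $m$}, where $m$ is a monomial,
if
\begin{equation}\label{eq:size}
|K(x,y)|\le C_K\sum_{z\in\{x,y\}}m(z)\,\ell(z)^{-d}\,e^{-A|x-y|/\ell(z)}
\end{equation}
with $C_K$ independent of $R$ and $\tau$. Each variable may range over $\R^d$ or
over a subset of $\CC$. For example, $\gamma_{\ell(y)^2}(x-y)$ has size $1$.

\begin{lemma}\label{lem:schur}
If $K$ has size $m$ and $m'$ is a monomial, then the operator with kernel $K$
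satisfies $\|m'Kf\|\le CC_K\|m'mf\|$.
\end{lemma}

\begin{proof}
Monomials are constant multiples of powers of $r$. By \eqref{eq:slow} and
\eqref{eq:size},
\[
\frac{m'(x)e^{-\phi(x)}}{m'(y)m(y)e^{-\phi(y)}}\,|K(x,y)|
\le CC_K\,\ell_*^{-d}(1+s)^{C}e^{-s}.
\]
For $z\in\{x,y\}$ we have $|x-y|/\ell(z)\le C(1+s)^{1+1/\rho}$. So the right
side is at most $CC_K\,\ell(z)^{-d}(1+|x-y|/\ell(z))^{-d-1}$ for both choices of
$z$. Since $\ell\ge1$, its integral or sum in either variable is at most $CC_K$.
Schur's test finishes the proof.
\end{proof}

\begin{lemma}\label{lem:solve}
If $\tau$ is large enough and $\|\mu g\|<\infty$, then there is a function $u$
on $\R^d$ with $\bar a\Delta u=g$ in $RU$, in the sense of distributions, and
$\|u\|\le C\|\mu g\|$.
\end{lemma}

\begin{proof}
Let $v\in C_c^\infty(RU)$ be real. We have $e^\phi\Delta(e^{-\phi}v)=P_+v+P_-v$,
where
\[
P_+=\Delta+|\nabla\phi|^2,\qquad P_-=-2\nabla\phi\cdot\nabla-\Delta\phi .
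\]
Writing $\phi''$ for the Hessian and integrating by parts, we get
\begin{equation}\label{eq:comm}
2\int P_+v\,P_-v=4\int\big(\phi''(\nabla v,\nabla v)
+\phi''(\nabla\phi,\nabla\phi)v^2\big)-\int(\Delta^2\phi)\,v^2 .
\end{equation}
On $RU$ put $\nu=\nabla\phi/|\nabla\phi|$, $b=c_2Tr^{-2}$ and
$q=b-\phi''(\nu,\nu)$. If $c_2>0$ is small, then \eqref{eq:adm} gives
$\phi''(\xi,\xi)\ge(q+b)|\xi|^2$ for $\xi\perp\nu$. Since $|\phi''|\le Cb$, it
follows that $\phi''(\xi,\xi)\ge q|\xi|^2-Cb(\xi\cdot\nu)^2$ for every $\xi$.
Therefore
\[
\phi''(\nabla v,\nabla v)+\phi''(\nabla\phi,\nabla\phi)v^2
\ge b|\nabla\phi|^2v^2+q\big(|\nabla v|^2-|\nabla\phi|^2v^2\big)
-Cb(\partial_\nu v)^2 .
\]
The first term on the right is at least $cT^3r^{-4}v^2$. For the second, note
that $|q|\le CTr^{-2}$ and $|\Delta q|\le CTr^{-4}$ on $RU$, so that
\[
4\int q\big(|\nabla v|^2-|\nabla\phi|^2v^2\big)
=-4\int qvP_+v+2\int(\Delta q)v^2\ge-\int(P_+v)^2-C\int T^2r^{-4}v^2 .
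\]
For the third, the identity $2|\nabla\phi|\,\partial_\nu v=-P_-v-(\Delta\phi)v$
gives
\[
b(\partial_\nu v)^2\le CT^{-1}(P_-v)^2+CTr^{-4}v^2 .
\]
Substituting in \eqref{eq:comm}, we find for large $\tau$ that
\[
\int(P_+v+P_-v)^2\ge\Big(1-\frac C\tau\Big)\int(P_-v)^2+\int(cT^3-CT^2)r^{-4}v^2
\ge c\int\mu^{-2}v^2 .
\]
Take $v=e^\phi w$ with $w\in C_c^\infty(RU)$. The Cauchy--Schwarz inequality
yields
\[
\Big|\int gw\Big|\le C\|\mu g\|\,\|e^\phi\Delta w\|_{L^2}.
\]
By the Riesz representation theorem there is $\tilde u\in L^2(\R^d)$, of norm at
most $C\|\mu g\|$, with $\int gw=\int\tilde u\,e^\phi\Delta w$ for all such $w$.
Take $u=e^\phi\tilde u/\bar a$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:push}}
Since $\rho<\frac23$, we can fix $\delta\in(0,\frac12)$ such that
$\beta:=(1-\rho)(1-2\delta)-\rho/2$ is positive. By \eqref{eq:scales},
\begin{equation}\label{eq:small}
\ell^{-1+2\delta}\le T^{1/2}\ell^{-1+2\delta}=\mu\,\ell^{-3+2\delta}\le R^{-\beta},
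\qquad \mu\,\ell^{-2}T^{-1}\le\tau^{-1/2}.
\end{equation}
We shall choose first a small $\eps\in(0,\frac12)$ and then a large $\tau_0$.
Constants that depend on $\eps$ are written $C_\eps$. We have
$\ell\ge r^{1/3}$ and $r\ge R\ge\tau_0^{1/\rho}$. So we may assume that
$\ell\ge A$, that Lemma \ref{lem:solve} applies, and that Lemma \ref{lem:heat}
applies at every $y\in\R^d$ for all $t\ge\eps\ell(y)^2$.

Let $f$ be supported in $\Omega$, with $\|\mu f\|<\infty$. In Steps 1--3 we
construct a function $h$ on $\CC$ such that
\begin{equation}\label{eq:goal}
\|\ell^{-d}h\|\le C_\eps\|\mu f\|,\qquad
\|\mu\,(f-\LL h)\mathbf 1_\Omega\|\le\tfrac12\|\mu f\| .
\end{equation}

{\bf Step-1}: \emph{Spreading the charges.} Define $h_1$ on $\CC$ and $g$ on
$\R^d$ by
\[
h_1(x)=-\sum_{z\in\CC}f(z)\int_0^{\ell(z)^2}p_\sigma(x,z)\,d\sigma,\qquad
g(x)=\theta^{-1}\sum_{z\in\CC}\gamma_{\ell(z)^2}(x-z)f(z).
\]
By \eqref{eq:davies} with $b=A/\ell(z)$, the first kernel has size $\ell^{d+2}$.
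The second has size $1$. Lemma \ref{lem:schur} gives
\begin{equation}\label{eq:h1}
\|\ell^{-d}h_1\|\le C\|\ell^2f\|\le C\|\mu f\|,\qquad \|\mu g\|\le C\|\mu f\| .
\end{equation}
Moreover $\LL h_1=f-\sum_zp_{\ell(z)^2}(\cdot,z)f(z)$. By Lemma \ref{lem:heat},
the kernel $p_{\ell(z)^2}(x,z)-\theta^{-1}\gamma_{\ell(z)^2}(x-z)$ has size
$\ell^{-1+2\delta}$. Hence, on $\CC$,
\begin{equation}\label{eq:err1}
\|\mu\,(f-\LL h_1-g)\|\le CR^{-\beta}\|\mu f\| .
\end{equation}

{\bf Step-2}: \emph{Solving in $\R^d$ and discretizing.} Let $u$ be given by
Lemma \ref{lem:solve}, so that $\|u\|\le C\|\mu f\|$. Put $t(y)=\eps\ell(y)^2$
and
\[
h_2(x)=\int_{\R^d}\Big(\frac{\theta}{t(y)}\int_{t(y)}^{2t(y)}
p_\sigma(x,\hat y)\,d\sigma\Big)u(y)\,dy,\qquad x\in\CC .
\]
By Lemma \ref{lem:heat} this kernel has size $1$, with a constant $C_\eps$. So
$\|h_2\|\le C_\eps\|\mu f\|$, and $h=h_1+h_2$ satisfies the first inequality in
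\eqref{eq:goal}. Since $\LL p_\sigma=\partial_\sigma p_\sigma$,
\begin{equation}\label{eq:Lh2}
\LL h_2(x)=\int_{\R^d}\frac{\theta p_{2t(y)}(x,\hat y)-\theta p_{t(y)}(x,\hat y)}{t(y)}
\,u(y)\,dy .
\end{equation}

{\bf Step-3}: \emph{The new charges.} Set
\[
\eta_t=\frac1t\int_t^{2t}\gamma_\sigma\,d\sigma,\qquad
k_t=\frac{\gamma_{2t}-\gamma_t}{t}=\bar a\Delta\eta_t .
\]
For $x\in\Omega$, we pass from \eqref{eq:Lh2} to $g(x)$ by four replacements.
The constants in (a)--(c) may depend on $\eps$.

(a) Replace the kernel in \eqref{eq:Lh2} by $k_{t(y)}(x-y)$. By Lemma
\ref{lem:heat}, the error is a kernel of size $\ell^{-3+2\delta}$ applied to
$u$.

(b) Replace $k_{t(y)}(x-y)$ by $k_{t(x)}(x-y)$. The error is a kernel of size
$\ell^{-2}T^{-1}$ applied to $u$. Indeed, if $|x-y|\le r(y)/2$, then $t(x)$ and
$t(y)$ are comparable, and
\[
\Big|\frac{t(x)}{t(y)}-1\Big|\le\frac{C|x-y|}{T(y)\,\ell(y)},\qquad
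|t\,\partial_tk_t(x-y)|\le C_\eps\,\ell(y)^{-d-2}e^{-(A+1)|x-y|/\ell(y)}
\]
for $t$ between them. If $|x-y|>r(y)/2$, then also $|x-y|>r(x)/3$. Thus
$|x-y|/\ell(z)\ge T(z)/3$ for $z\in\{x,y\}$, and the Gaussian decay of each
$k_{t(z)}$ supplies the factor $T(z)^{-1}$.

(c) Replace $\int k_{t(x)}(x-y)u(y)\,dy$ by $(\eta_{t(x)}*g)(x)$. Let $\chi$ be
a smooth cutoff supported in $B(x,\kappa r(x))\subset RU$ and equal to $1$ on
$B(x,\kappa r(x)/2)$, with $|\nabla^j\chi|\le Cr(x)^{-j}$ for $j\le2$. Write
$\eta(y)=\eta_{t(x)}(x-y)$. Testing $\bar a\Delta u=g$ against $\chi\eta$ shows
that the error equals
\[
\int\bar a\,\Delta\big((1-\chi)\eta\big)\,u-\int(1-\chi)\eta\,g .
\]
On the support of $1-\chi$ we have $|x-y|/\ell(x)\ge\kappa T(x)/2$. So these two
kernels have sizes $\ell^{-2}T^{-1}$ and $T^{-1}$.

(d) Replace $(\eta_{t(x)}*g)(x)$ by $g(x)$. The error is obtained by applying to
$f$ the kernel
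\[
K(x,z)=\frac1{\theta\,t(x)}\int_{t(x)}^{2t(x)}
\big(\gamma_{\ell(z)^2+\sigma}-\gamma_{\ell(z)^2}\big)(x-z)\,d\sigma .
\]
Let $\ell_*=\max(\ell(x),\ell(z))$, and note that $\ell_*\le\ell(z)+|x-z|$. For
$\ell(z)^2\le t\le2\ell_*^2$ we have
\[
|\partial_t\gamma_t(x-z)|\le C\big(t+|x-z|^2\big)^{-\frac d2-1}e^{-c|x-z|^2/t}
\le C\ell_*^{-d-2}e^{-A|x-z|/\ell_*}.
\]
Since $\sigma\le2\eps\ell_*^2$, the kernel $K$ has size $1$ with $C_K\le C\eps$,
where $C$ does not depend on $\eps$.

We estimate these errors by Lemma \ref{lem:schur}, \eqref{eq:small} and
\eqref{eq:h1}, and add \eqref{eq:err1}. The result is
\[
\|\mu\,(f-\LL h)\mathbf 1_\Omega\|
\le\Big(C\eps+C_\eps\big(R^{-\beta}+\tau^{-1/2}\big)\Big)\|\mu f\| .
\]
Choose $\eps$ so that $C\eps\le\frac14$, and then take $\tau_0$ large. This
proves \eqref{eq:goal}.

{\bf Step-4}: \emph{Iteration.} Start with $f_0=\delta_{x_0}$. Given $f_j$, let
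$h^{(j)}$ be the function provided by \eqref{eq:goal}, and put
$f_{j+1}=(f_j-\LL h^{(j)})\mathbf 1_\Omega$. Then
$\|\mu f_j\|\le2^{-j}\|\mu f_0\|$. The series $G=\sum_jh^{(j)}$ therefore
converges at every point of $\CC$, and
\[
\|\ell^{-d}G\|\le C\|\mu f_0\|=C\mu(x_0)e^{-\phi(x_0)} .
\]
Since $\ell\le r$ and $\mu\le r^2$, this implies \eqref{eq:G}. Finally,
$\LL G(x)$ involves finitely many values of $G$, so on $\Omega$ we have
$\LL G=\sum_j(f_j-f_{j+1})=\delta_{x_0}$. \qed

\end{document}
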